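\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cons}[equation]{Construction}
\newtheorem{notn}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\aC}{\mathcal{C}}
\newcommand{\aD}{\mathcal{D}}
\newcommand{\aE}{\mathcal{E}}
\newcommand{\aF}{\mathcal{F}}
\newcommand{\aG}{\mathcal{G}}
\newcommand{\aN}{\mathcal{N}}
\newcommand{\aR}{\mathcal{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\TG}{THH^{\Gamma}}
\newcommand{\BP}[1]{BP\langle #1\rangle}
\newcommand{\st}{\mathrm{st}}
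\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rel}{\mathrm{rel}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Localization for connective $THH$]{Localization for connective $THH$ and the algebraic $K$-theory of non-connective ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumberg and Mandell constructed a cofiber sequence
\[
THH(\bZ)\to THH(ku)\to THH(ku|KU)
\]
that receives the trace from the localization sequence in $K$-theory. We show that the third term is an invariant of the category of $KU$-modules alone, and we extend the sequence to every ring spectrum $A$ with regular homotopy ring. We identify the third term as the zeroth stage of the filtration on $THH(A)$ induced by the Whitehead tower. When $A$ is an $E_\infty$ ring, so is this term, and the trace is an $E_\infty$ map.

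We deduce a Dundas--Goodwillie--McCarthy theorem for these ring spectra, which need not be connective. For the Johnson--Wilson spectra we compute $K_*(E(n))\otimes\bQ$ and find the exact degree in which the localization sequence proposed by Rognes first fails.
\end{abstract}

\maketitle

\section*{Introduction}

Trace methods are the main source of computations in the algebraic $K$-theory of ring spectra. For a connective ring spectrum $R$, the theorem of Dundas, Goodwillie, and McCarthy \cite{DGM} expresses the difference between $K(R)$ and $K(\pi_0R)$ in terms of topological cyclic homology. Many of the ring spectra of chromatic homotopy theory are periodic, and for these one looks for a localization sequence that leads back to the connective case.

The model for this is the work of Blumberg and Mandell. They established a cofiber sequence $K(\bZ)\to K(ku)\to K(KU)$ in \cite{BM08}. The main theorem of \cite{BM} gives a compatible cofiber sequence of cyclotomic spectra
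\[
THH(\bZ)\to THH(ku)\to THH(ku|KU),
\]
with variants for the Adams summand and the Lubin--Tate spectra. As in the work of Hesselholt and Madsen on discrete valuation rings \cite{HM}, the relative term is built from two pieces of data: the mapping spectra of $ku$-modules and the weak equivalences of $KU$-modules.

Later work has interpreted the relative term logarithmically. Rognes, Sagave, and Schlichtkrull \cite{RSS15,RSS25} construct residue sequences in logarithmic $THH$ and $TC$ for even $E_2$ rings, including $\BP n$; see \cite{Zha} for computations. Lundemo \cite{Lun} identifies the logarithmic terms with cofibers of transfer maps, and hence with the relative terms of \cite{HM,BM}. For $\BP n$ with $n\geq2$, however, these sequences are not matched by a sequence ending in $K(E(n))$. Answering a question of Rognes, Antieau, Barthel, and Gepner \cite{ABG} show that
\[
K(\BP{n-1})\to K(\BP n)\to K(E(n))
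\]
is not a cofiber sequence.

In this paper we begin instead with the non-connective ring. The connective spectral enrichment of \cite{BM} assigns to every stable $\infty$-category $\aC$ a connective cyclotomic spectrum $\TG(\aC)$ that receives the trace from $K(\aC)$. Our first result is that
\[
THH(ku|KU)\simeq\TG(KU),
\]
so that the relative term depends only on the category of perfect $KU$-modules (Corollary~\ref{corku}). Our main result, Theorem~\ref{thmmain}, determines $\TG(A)$ for every $E_1$ ring $A$ whose graded homotopy ring is regular. It provides a cofiber sequence
\[
THH(\pi_0\aR_A)\to THH(\aR_A)\to\TG(A),
\]
compatible with a cofiber sequence in $K$-theory ending in $K(A)$. Here $\aR_A$ is the connective cover of a spectral category of suspensions of $A$. For $A=KU$ this is the sequence of Blumberg and Mandell. The theorem goes beyond theirs in three ways.
\begin{enumerate}
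\item It assumes no periodicity, evenness, or commutativity, and it involves no choice of a class to invert. In particular, it applies to $E(n)$ for all $n$.
\item It gives a closed formula for the third term,
\[
\TG(A)\simeq F^0THH(\tau_{\geq\bullet}A),
\]
where $F^\bullet$ is the filtration on $THH$ induced by the Whitehead tower.
\item When $A$ is $E_\infty$, this equivalence and the trace are $E_\infty$ maps.
\end{enumerate}

The next stage of the filtration controls $K$-theory. We obtain a cofiber sequence
\[
TC\bigl(F^1THH(\tau_{\geq\bullet}A)\bigr)\to K(A)\to K^{\gr}(\pi_*A)_{h\bZ},
\]
whose last term is built from the $K$-theory of graded modules over an ordinary graded ring. For $E(n)$ the last term is $K(\bZ_{(p)})\oplus\Sigma K(\bZ_{(p)})$. In Section~\ref{secen} we use this to compute $K_*(E(n))\otimes\bQ$ for $E_2$ forms of $E(n)$; height one is treated by Ausoni and Rognes \cite{AR}. We also show that the $p$-local form of Rognes' sequence gives the correct value of $K_q(E(n))$ for $q\leq2p-2$, and we compute the cokernel in degree $2p-1$. We do not compute the $TC$ term integrally beyond that degree, and we do not compare our $E_\infty$ structure with the logarithmic one.

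Several ideas in the proofs come from earlier work. We reduce statements about $\TG$ to the $K$-theory of quiver representations by a variant of the argument of Dundas and McCarthy \cite{DM94,DM96}, and then apply theorems of Barwick \cite{Bar} and Saunier \cite{Sau}. The $K$-theory sequence is a many-object form of that of Barwick and Lawson \cite{BL}. Modules over $\aR_A$ are an instance of Pstr\k{a}gowski's synthetic construction \cite{Pst}. The filtration on $THH$ goes back to Brun \cite{Brun} and, for Whitehead towers, to Angelini-Knoll and Salch \cite{AKS}. Taking non-negative weights is the idea behind the replete bar construction \cite{Rog,ABM,RSS25}, where it is applied to a graded Laurent ring.

We work with $\infty$-categories throughout. Rings are $E_1$ ring spectra, modules are right modules, and $K$ is connective $K$-theory. Cyclotomic spectra and integral $TC$ are as in \cite{NS}. We write $\Map$ for mapping spaces, $\map$ for mapping spectra, and $\iota$ for the maximal subgroupoid.

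\section{Review of $THH$, $TC$, and the connective enrichment}\label{secreview}

This section fixes notation and states the results that we quote. A spectral category $\aR$ is an $\infty$-category enriched in spectra \cite{GH}, with a set of objects. We write $\Perf(\aR)$ for its compact modules, and we evaluate invariants of stable $\infty$-categories on $\aR$ by way of $\Perf(\aR)$. An \emph{additive invariant} is a functor from small idempotent complete stable $\infty$-categories to a cocomplete stable $\infty$-category that preserves filtered colimits and takes semiorthogonal decompositions to direct sums.

The mapping spaces of an additive $\infty$-category $\aA$ are canonically connective spectra. We write $\aA^\Gamma$ for the resulting spectral category; its modules are the additive functors from $\aA^{\mathrm{op}}$ to spectra. Let $\Psi$ be a functor from small exact $\infty$-categories \cite{Bar} to spectra or cyclotomic spectra, with $\Psi(0)=0$. Using the iterated $S_\bullet$ construction, put
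\[
\Psi^{\st}(\aE)=\colim_n\Sigma^{-n}|\Psi(S^{(n)}_\bullet\aE)|.
\]
This construction preserves colimits in $\Psi$, and $(\Sigma^\infty\iota)^{\st}=K$.

\begin{defn}
\emph{Connective $THH$} is the functor $\TG=\Psi^{\st}$ for $\Psi(\aE)=THH(\aE^\Gamma)$. We put $TC^\Gamma(\aE)=TC(\TG(\aE))$.
\end{defn}

The inclusion of objects gives the cyclotomic trace $K\to TC^\Gamma$. For stable $\aC$, the additivity of $THH$ gives a natural map $\TG(\aC)\to THH(\aC)$, under which this trace lifts the usual one.

For ordinary exact categories the definition is due to Dundas and McCarthy \cite{DM96}. For finite cell modules over a ring it is the functor $WTHH^\Gamma$ of \cite[\S2.5]{BM}, where it is shown that a single $S_\bullet$ suffices. Indeed, the enrichment used there is the connective cover of the derived mapping spectra \cite[\S\S2.2--2.3]{BM}, and B\"okstedt's model agrees with the cyclic bar construction as a cyclotomic spectrum \cite{NS,DMPSW}.

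\begin{thm}\label{thmK}
Let $\aC$ be a small stable $\infty$-category.
\begin{enumerate}
\item \textup{(\cite[1.6.4]{Wal85}, \cite{HLS})} If $\aN\subset\aC$ is thick, then $K(\aN)\to K(\aC)\to K(\aC/\aN)$ is a cofiber sequence. Here the Verdier quotient is not idempotent completed.
\item \textup{(\cite{Bar})} If $\aC$ has a bounded $t$-structure, then $K(\aC^\heartsuit)\to K(\aC)$ is an equivalence.
\item \textup{(\cite{Sau})} Let $\aC$ have a bounded weight structure, and let $M\colon\aC\to\aC$ be an exact functor such that $\map(X,MY)$ is connective whenever $X$ has weights $\leq0$ and $Y$ has weights $\geq0$. In the stable $\infty$-category of pairs $(X,X\to MX)$, the inclusion of the exact subcategory where $X$ has weight $0$ induces an equivalence on $K$-theory.
\end{enumerate}
\end{thm}

For a connective spectral category $\aR$, let $K^{\rel}(\aR)$ be the fiber of $K(\aR)\to K(\pi_0\aR)$, and let $I(\aR)$ be the fiber of $THH(\aR)\to THH(\pi_0\aR)$.

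\begin{thm}\label{thmrel}
The following hold naturally in $\aR$.
\begin{enumerate}
\item \textup{(\cite{DGM}; \cite{ES} for many objects)} The trace $K^{\rel}(\aR)\to TC(I(\aR))$ is an equivalence.
\item \textup{(\cite{Goo})} $K^{\rel}(\aR)\otimes\bQ\simeq\Sigma I(\aR)_{hS^1}\otimes\bQ$.
\item \textup{(\cite[1.2]{Wal78})} Let $\nu\geq1$. If $\pi_j\aR=0$ for $0<j<\nu$, then $\pi_qK^{\rel}(\aR)=0$ for $q\leq\nu$, and $\pi_{\nu+1}K^{\rel}(\aR)=HH_0(\pi_0\aR;\pi_\nu\aR)$.
\end{enumerate}
\end{thm}

The last two statements pass from rings to spectral categories by Morita invariance and the filtered colimit over finite sets of objects.

A \emph{filtered spectrum} is a diagram $\cdots\to X^{w+1}\to X^w\to\cdots$ indexed on $\bZ$. We write $F^wX=X^w$, $\gr^wX=X^w/X^{w+1}$, and $UX=\colim_{w\to-\infty}X^w$. Filtered spectra are generated under colimits and desuspensions by the objects $\bS(n)$, where $\bS(n)^w$ is $\bS$ for $w\leq n$ and zero otherwise. Under Day convolution $\bS(m)\otimes\bS(n)=\bS(m+n)$, and we put $X(n)=X\otimes\bS(n)$. We say that $X$ is \emph{constant below $n$} if $X^{w+1}\to X^w$ is an equivalence for all $w<n$. These objects are generated by the $\bS(m)$ with $m\geq n$, so the bound $n$ is additive under tensor products.

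For a filtered ring, or a category $H$ enriched in filtered spectra, the cyclic bar construction is a filtered spectrum $THH(H)$. The Tate diagonals
\[
X^w\to((X^w)^{\otimes p})^{tC_p}\to(F^{pw}(X^{\otimes p}))^{tC_p}
\]
induce Frobenius maps $F^wTHH(H)\to(F^{pw}THH(H))^{tC_p}$ as in \cite[App.~A]{AMMN}. Thus $F^wTHH(H)$ is cyclotomic for $w\geq0$, and $F^0THH$ is lax symmetric monoidal. The filtered spectrum $THH(H)$ is the trace of the identity on $H$-modules, taken over filtered spectra. It is therefore Morita invariant, and it takes localization sequences that are linear over filtered spectra to cofiber sequences \cite{HSS}.

\begin{notn}\label{notnfg}
For a filtered ring $B$, let $\aF(B)$ be the category of compact filtered $B$-modules, and let $\aG(B)$ be the category of compact graded $\gr B$-modules. We have functors
\[
\gr\colon\aF(B)\to\aG(B),\qquad t\colon\aG(B)\to\aF(B),\qquad U\colon\aF(B)\to\Perf(UB).
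\]
The \emph{transfer} $t$ is right adjoint to $\gr$. It regards a graded module as a filtered module with zero structure maps, and it takes $\gr B(n)$ to $B(n)/B(n-1)$. We let $\bZ$ act on $\aG(B)$ through $sM=M(1)$.
\end{notn}

Graded spectra are the filtered modules over the commutative algebra $C=\bS(0)/\bS(-1)$ \cite[\S3.2]{Rot}, and $\gr$ and $t$ are extension and restriction along $B\to B\otimes C$. The fiber of $C\otimes C\to C$ lies in a single weight and is the bimodule $\Sigma C(-1)$. This gives a natural cofiber sequence $\Sigma M(-1)\to\gr tM\to M$. Hence on any additive invariant,
\begin{equation}\label{eqgrt}
\gr\circ\, t\simeq1-s^{-1}.
\end{equation}

\section{$K$-theory theorems in connective $THH$}\label{secktt}

In this section we prove a localization theorem for $\TG$, together with the forms of the d\'evissage and sphere theorems that we need. All three follow from one lemma. For a finite quiver $Q$, regarded as a one-dimensional simplicial set, write $\aE^Q=\Fun(Q,\aE)$ with the pointwise exact structure. Oriented cycles are allowed.

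\begin{lem}[Quiver Lemma]\label{lemquiver}
If an exact functor $\aE\to\aE'$ induces an equivalence $K(\aE^Q)\to K(\aE'^Q)$ for every finite quiver $Q$, then it induces an equivalence on $\TG$. If a square of exact $\infty$-categories becomes cocartesian under every $K((-)^Q)$, then it becomes cocartesian under $\TG$.
\end{lem}

\begin{proof}
Both conclusions can be checked on underlying spectra. It suffices to show that $\TG$ is built from the functors $K((-)^Q)$ by colimits and desuspensions. Since $S_\bullet$ commutes with $(-)^Q$, we have $(\Sigma^\infty\iota(-)^Q)^{\st}=K((-)^Q)$. So it is enough to build the functor $\aA\mapsto THH(\aA^\Gamma)$ on additive $\infty$-categories from the functors $\Sigma^\infty\iota\aA^Q$.

Let $\aA_+$ be the spectral category with mapping spectra $\Sigma^\infty_+\Map(x,y)$. Restriction along $\aA_+\to\aA^\Gamma$ is the inclusion of additive functors in all functors. It is fully faithful, so $\aA^\Gamma\otimes_{\aA_+}\aA^\Gamma\simeq\aA^\Gamma$. The Dennis--Waldhausen Morita argument \cite[\S1.4]{BM} gives natural equivalences
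\[
THH(\aA_+;\aA^\Gamma)\simeq THH(\aA^\Gamma;\aA^\Gamma\otimes_{\aA_+}\aA^\Gamma)\simeq THH(\aA^\Gamma).
\]
The left side is the coend of $\aA^\Gamma(-,-)$ over $\aA$. By the simplicial formula for coends \cite{Hau}, it is the realization of
\[
V_q(\aA)=\colim_{(x_0\to\cdots\to x_q)\in\iota\Fun([q],\aA)}\aA^\Gamma(x_q,x_0).
\]
For a connective spectrum $M$, there is a natural equivalence
\[
M\simeq\colim_k\Sigma^{-k}|\Sigma^\infty\Omega^\infty(M\otimes S^k_\bullet)|,
\]
where $S^k_\bullet=(\Delta^1/\partial\Delta^1)^{\wedge k}$. Each space $\Omega^\infty(M\otimes S^k_j)$ is a finite power of $\Omega^\infty M$. Hence $V_q$ is built from the functors
\[
V_{q,m}(\aA)=\colim_{x_0\to\cdots\to x_q}\Sigma^\infty\bigl(\Map(x_q,x_0)^m\bigr).
\]
Let $Q(q,m)$ be the quiver $0\to\cdots\to q$ with $m$ additional arrows from $q$ to $0$. The projection $\iota\aA^{Q(q,m)}\to\iota\aA^{Q(q,0)}$ has fibers $\Map(x_q,x_0)^m$. Therefore $V_{q,m}$ is the cofiber of the zero section $\Sigma^\infty\iota\aA^{Q(q,0)}\to\Sigma^\infty\iota\aA^{Q(q,m)}$.
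\end{proof}

A semiorthogonal decomposition of $\aC$ induces one of $\aC^Q$, so $\TG$ is an additive invariant. The next theorem extends the D\'evissage Theorem of \cite[\S4.2]{BM}, which treats finite Postnikov towers over a connective ring with noetherian $\pi_0$.

\begin{thm}[D\'evissage Theorem]\label{thmdev}
If $\aC$ has a bounded $t$-structure, then $\TG(\aC^\heartsuit)\to\TG(\aC)$ is an equivalence.
\end{thm}

\begin{proof}
The pointwise $t$-structure on $\aC^Q$ is bounded and has heart $(\aC^\heartsuit)^Q$. Apply Theorem~\ref{thmK}(2) and the Quiver Lemma.
\end{proof}

The following is the Sphere Theorem of \cite[\S3.4]{BM}. We include a proof in the present setting.

\begin{thm}[Sphere Theorem]\label{thmsphere}
If $\aR$ is a connective spectral category, then $\TG(\aR)\to THH(\aR)$ is an equivalence.
\end{thm}

\begin{proof}
The category $\aC=\Perf(\aR)$ has a bounded weight structure whose heart $\aA$ consists of the retracts of finite sums of representable modules. Let $V$ be the vertex set of $Q$. Then $\aC^Q$ is the category of pairs $(X,X\to MX)$ in $\aC^V$, where $(MX)_v=\bigoplus_{v\to v'}X_{v'}$. Theorem~\ref{thmK}(3) and the Quiver Lemma give $\TG(\aA)\simeq\TG(\aC)$.

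By Morita invariance, it remains to see that $THH(\aA^\Gamma)\to\TG(\aA)$ is an equivalence. We argue as in \cite{DM96}. An object of $S_{q_1}\cdots S_{q_n}\aA$ is a diagram on the poset $P=\prod_i\{1,\dots,q_i\}$ whose latching maps are admissible monomorphisms. These split, so the diagram is a sum of free diagrams on objects of $\aA$ placed at points of $P$. Maps between free diagrams at distinct points run in only one direction of the partial order. The cyclic bar construction on the free diagrams is therefore $\bigoplus_PTHH(\aA^\Gamma)$. This says that
\[
THH(\aA^\Gamma)\otimes(S^1_\bullet)^{\wedge n}\to THH((S^{(n)}_\bullet\aA)^\Gamma)
\]
is an equivalence in each multisimplicial degree.
\end{proof}

Connective $THH$ does not take all Verdier sequences to cofiber sequences, but it does so for the following class. Given a $t$-structure on $\aC$, let $\aC^{\tr}=\bigcup_n\aC_{\leq n}$ be the thick subcategory of truncated objects.

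\begin{thm}[Localization Theorem]\label{thmloc}
For a small stable $\infty$-category $\aC$ with a $t$-structure,
\[
\TG(\aC^{\tr})\to\TG(\aC)\to\TG(\aC/\aC^{\tr})
\]
is a cofiber sequence. If $\aC$ is idempotent complete, then so is $\aC/\aC^{\tr}$.
\end{thm}

\begin{proof}
The maps $\tau_{\geq k}X\to X$ become equivalences in the quotient. We therefore have a functor
\begin{equation}\label{eqcolim}
\colim\bigl(\aC_{\geq0}\xrightarrow{\tau_{\geq1}}\aC_{\geq1}\xrightarrow{\tau_{\geq2}}\cdots\bigr)\to\aC/\aC^{\tr},
\end{equation}
and it is essentially surjective. The exact functor $\colim_k\map(\tau_{\geq k}X,-)$ vanishes on $\aC^{\tr}$. The map to it from $\map(X,-)$ has fiber $\colim_k\map(\tau_{<k}X,-)$, a filtered colimit of functors corepresented in $\aC^{\tr}$. These two properties characterize the functor corepresented by $X$ on the quotient \cite[I.3.3]{NS}. Since $\Map(\tau_{\geq k}X,Y)\simeq\Map(\tau_{\geq k}X,\tau_{\geq k}Y)$, the functor \eqref{eqcolim} is an equivalence. The last assertion follows, because filtered colimits of idempotent complete $\infty$-categories are idempotent complete \cite[\S4.4.5]{HTT}.

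As $Q$ is a finite simplicial set, $(-)^Q$ commutes with filtered colimits. Applying \eqref{eqcolim} to $\aC$ and to $\aC^Q$, we obtain $(\aC/\aC^{\tr})^Q\simeq\aC^Q/(\aC^{\tr})^Q$. Now apply Theorem~\ref{thmK}(1) and the Quiver Lemma.
\end{proof}

\section{The localization sequence for a regular ring spectrum}\label{secmain}

In this section we state the main theorem and reduce its first three parts to a theorem about filtered rings. We begin with the localization sequence.

\begin{defn}
A graded ring, or a small category enriched in abelian groups, is \emph{regular} if it is right coherent and every finitely presented module has finite projective dimension. For a graded ring, both conditions refer to graded modules. A connective spectral category $\aR$ is \emph{regular} if $\pi_0\aR$ is regular, each $\pi_k\aR(-,x)$ is finitely presented over $\pi_0\aR$, and each $\pi_0\aR(-,x)$ is perfect over $\aR$.
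\end{defn}

\begin{thm}\label{thmreg}
Let $\aR$ be a regular connective spectral category, and let $\aD$ be the quotient of $\Perf(\aR)$ by the thick subcategory generated by the modules $\pi_0\aR(-,x)$. Then $\aD$ is idempotent complete, and there is a cofiber sequence of cyclotomic spectra
\[
THH(\pi_0\aR)\to THH(\aR)\to\TG(\aD)
\]
whose first map is the transfer. The cyclotomic trace maps the cofiber sequence $K(\pi_0\aR)\to K(\aR)\to K(\aD)$ to the induced sequence on $TC$.
\end{thm}

\begin{proof}
By coherence, a perfect $\aR$-module has finitely presented homotopy modules, and it is bounded below. A finitely presented $\pi_0\aR$-module is perfect over $\pi_0\aR$ and hence over $\aR$. It follows that the Postnikov $t$-structure restricts to $\Perf(\aR)$, and that $\Perf(\aR)^{\tr}$ is the thick subcategory in the statement. The same reasoning applies to $\pi_0\aR$. Restriction of scalars
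\[
\Perf(\pi_0\aR)\to\Perf(\aR)^{\tr}
\]
is then a $t$-exact functor of bounded $t$-structures and an equivalence on hearts. It induces equivalences on $K$ and $\TG$ by Theorems~\ref{thmK}(2) and~\ref{thmdev}. The result follows from Theorems~\ref{thmK}(1), \ref{thmsphere}, and~\ref{thmloc} and the naturality of the trace.
\end{proof}

\begin{cor}\label{corku}
Extension of scalars induces an equivalence of cyclotomic spectra
\[
THH(ku|KU)\to\TG(KU)
\]
from the relative term of \cite{BM}, compatible with the traces from $K(KU)$. The same holds for the $p$-local and $p$-complete Adams summands.
\end{cor}

\begin{proof}
The ring $ku$ is regular, as $\bZ=ku/u$. The category $\aD$ is dense in $\Perf(KU)$ by the Thomason--Neeman theorem \cite{Nee} and is idempotent complete, so $\aD=\Perf(KU)$. The functor $-\otimes_{ku}KU$ takes $KU$-equivalences to equivalences. It therefore maps the cocartesian square of \cite[\S3.3]{BM}, which has the relative term as its last corner, to the cocartesian square of Theorem~\ref{thmloc}. The map is an equivalence on the other three corners, which are $\TG(\Perf(ku)^{\tr})$, $\TG(ku)$, and $0$. Both traces are given by the inclusion of objects. The proof for the Adams summands is the same.
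\end{proof}

\begin{notn}
Let $A$ be a ring with $\pi_*A$ regular. Choose $\nu\geq1$ such that $\pi_*A$ is concentrated in degrees divisible by $\nu$; the choice $\nu=1$ is always allowed. Let $WA$ be the filtered ring $\tau_{\geq\nu\bullet}A$. Let $\aR_A$ be the full spectral subcategory of $\aF(WA)$ on the objects $\Sigma^{\nu n}WA(n)$ for $n\in\bZ$, so that
\[
\aR_A(m,n)=\tau_{\geq0}\Sigma^{\nu(n-m)}A.
\]
\end{notn}

Modules over $\pi_0\aR_A$ are graded $\pi_*A$-modules in degrees divisible by $\nu$. For $\nu=1$, the spectrum $K(\pi_0\aR_A)$ is the $K^{\gr}(\pi_*A)$ of the introduction. The objects of $\aR_A$ generate $\aF(WA)$, and their associated graded modules generate $\aG(WA)$ and have the discrete mapping spectra $\pi_{\nu(m-n)}A$. Thus
\begin{equation}\label{eqident}
\aF(WA)=\Perf(\aR_A),\qquad\aG(WA)=\Perf(\pi_0\aR_A),
\end{equation}
and $\gr$ and $t$ are extension and restriction along $\aR_A\to\pi_0\aR_A$.

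\begin{thm}\label{thmmain}
Let $A$ be a ring with $\pi_*A$ regular.
\begin{enumerate}
\item There is a cofiber sequence of cyclotomic spectra
\[
THH(\pi_0\aR_A)\xrightarrow{\ t\ }THH(\aR_A)\to\TG(A),
\]
compatible under the trace with a cofiber sequence $K(\pi_0\aR_A)\to K(\aR_A)\to K(A)$.
\item There is a natural equivalence $\TG(A)\simeq F^0THH(WA)$ of cyclotomic spectra over $THH(A)$.
\item There is a cartesian square
\[
\xymatrix@R-.5pc{
K(A)\ar[r]\ar[d]&TC(F^0THH(WA))\ar[d]\\
K(\pi_0\aR_A)_{h\bZ}\ar[r]&TC(\pi_0\aR_A)_{h\bZ}
}
\]
whose vertical fibers are $K^{\rel}(\aR_A)\simeq TC(F^1THH(WA))$.
\item If $A$ is an $E_\infty$ ring, then $\TG(A)$ is an $E_\infty$ algebra in cyclotomic spectra. The equivalence in \textup{(2)} and the trace $K(A)\to TC(F^0THH(WA))$ are $E_\infty$ maps.
\end{enumerate}
\end{thm}

If $\pi_\nu A$ contains a unit, then all objects of $\aR_A$ are equivalent, and $\aR_A$ is Morita equivalent to $\tau_{\geq0}A$. For $KU$, the Adams summands, and the Lubin--Tate spectra, part (1) then gives the sequences of \cite{BM}. In particular,
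\[
THH(ku|KU)\simeq F^0THH(\tau_{\geq2\bullet}KU).
\]

We prove the following theorem in the next section. It has no regularity hypothesis.

\begin{thm}[Filtered Cofiber Theorem]\label{thmfil}
For any filtered ring $B$ there is a natural simplicial spectral category $B_\bullet$, augmented to $UB$, with $\Perf(B_0)=\aF(B)$ and the following properties.
\begin{enumerate}
\item For every additive invariant $\Psi$, there is a cofiber sequence
\[
\Psi(\aG(B))\xrightarrow{\ t\ }\Psi(\aF(B))\to|\Psi(B_\bullet)|.
\]
The augmentation $|\Psi(B_\bullet)|\to\Psi(UB)$ is the map given by $Ut\simeq0$.
\item $|THH(B_\bullet)|\simeq F^0THH(B)$ as cyclotomic spectra over $THH(UB)$.
\item The fiber of $\gr\colon THH(\aF(B))\to THH(\aG(B))$ is $F^1THH(B)$ as a cyclotomic spectrum.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thmmain}(1)--(3)]
Put $B=WA$. Each $\pi_k\aR_A(-,n)$ is zero or representable. The module $\pi_0\aR_A(-,n)$ is a suspension of $B(n)/B(n-1)$, so it is perfect. Hence $\aR_A$ is regular. On all filtered $B$-modules, $U$ is a localization onto $A$-modules, with the constant filtrations as local objects. Its kernel is generated by the compact objects $B(n)/B(n-1)$. By \cite{Nee}, the category $\aD$ of Theorem~\ref{thmreg} is dense in $\Perf(A)$. It is idempotent complete, so it equals $\Perf(A)$. This proves (1).

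For (2), consider the maps
\begin{equation}\label{eqzig}
F^0THH(B)\simeq|THH(B_\bullet)|\leftarrow|\TG(B_\bullet)|\to\TG(A)
\end{equation}
over $THH(A)$. By Theorem~\ref{thmfil}(1), the two middle terms are the cofibers of $t$ on $THH$ and on $\TG$. The leftward map is an equivalence by \eqref{eqident} and the Sphere Theorem. The rightward map is an equivalence by (1).

For (3), formula \eqref{eqgrt} gives a map of cofiber sequences
\[
\xymatrix@R-.5pc{
K(\pi_0\aR_A)\ar[r]^-{t}\ar@{=}[d]&K(\aR_A)\ar[r]\ar[d]^{\gr}&K(A)\ar[d]\\
K(\pi_0\aR_A)\ar[r]^-{1-s^{-1}}&K(\pi_0\aR_A)\ar[r]&K(\pi_0\aR_A)_{h\bZ}.
}
\]
The trace maps this to the corresponding diagram for $TC^\Gamma$, and the right-hand columns form the required square. On vertical fibers we get the trace $K^{\rel}(\aR_A)\to TC(I(\aR_A))$, which is an equivalence by Theorem~\ref{thmrel}(1). Finally, $I(\aR_A)\simeq F^1THH(B)$ by Theorem~\ref{thmfil}(3).
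\end{proof}

\begin{rem}
Let $\mathcal O$ be a discrete valuation ring with maximal ideal $\mathfrak m$ and fraction field $L$. The analogue of Corollary~\ref{corku} fails, since $\TG(L)\simeq THH(L)$ does not depend on the valuation. The Filtered Cofiber Theorem still applies to $B^w=\mathfrak m^w\subset L$. It identifies the cofiber of the transfer $THH(\mathcal O/\mathfrak m)\to THH(\mathcal O)$, which is the relative term of \cite{HM}, with $F^0THH(\mathfrak m^\bullet)$.
\end{rem}

\section{Proof of the Filtered Cofiber Theorem}\label{secfil}

We fix a filtered ring $B$ and regard it as a lax monoidal functor on the symmetric monoidal poset $(\bZ,\geq,+)$.

\begin{cons}\label{consB}
For $i,j\in\bZ^{k+1}$, let
\[
d(i,j)=\max_{0\leq a\leq k}(i_a-j_a).
\]
Since $d(i,i)=0$ and $d(i,j)+d(j,l)\geq d(i,l)$, this makes $\bZ^{k+1}$ a category enriched in $(\bZ,\geq,+)$. Omitting or repeating coordinates does not increase $d$, so $\bZ^{\bullet+1}$ is a simplicial enriched category. Changing enrichment along $B$ gives a simplicial spectral category $\widehat B_\bullet$ with
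\[
\widehat B_k(i,j)=B^{d(i,j)}.
\]
The maps $B^d\to UB$ augment it to $UB$. Let $\Lambda_\bullet\subset\bZ^{\bullet+1}$ be the simplicial line, consisting of the tuples with $i_0\leq\cdots\leq i_k\leq i_0+1$. Define $B_k\subset\widehat B_k$ to be the full subcategory on $\Lambda_k$.
\end{cons}

The category $B_0$ is the full subcategory of $\aF(B)$ on the generators $B(n)$. For $0\leq c\leq k$, write $\langle n,c\rangle\in\Lambda_k$ for the tuple whose last $c$ entries are $n+1$ and whose other entries are $n$. Then
\begin{equation}\label{eqd}
d(\langle m,b\rangle,\langle n,c\rangle)=
\begin{cases}m-n+1&b>c,\\ m-n&b\leq c.\end{cases}
\end{equation}
The decomposition in the following proof is the analogue of the standard one for root stacks; see for example \cite{SST}.

\begin{proof}[Proof of Theorem~\ref{thmfil}(1)]
Let $P(n,c)$ be the $B_k$-module represented by $\langle n,c\rangle$. Let $\aC_c\subset\Perf(B_k)$ be the thick subcategory generated by the $P(n,b)$ with $b\leq c$. The degeneracy identifies $\aC_0$ with $\Perf(B_0)$. For $c\geq1$, the unit of $B^0$ gives a map $P(n,c-1)\to P(n,c)$; let $T(n,c)$ be its cofiber. By \eqref{eqd},
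\begin{equation}\label{eqT}
T(n,c)\langle m,b\rangle=
\begin{cases}\gr^{m-n}B&b=c,\\0&b\neq c.\end{cases}
\end{equation}
Thus $T(n,c)$ is right orthogonal to $\aC_{c-1}$. It follows that $\aC_c$ has a semiorthogonal decomposition into $\aC_{c-1}$ and the thick subcategory generated by the $T(n,c)$. The quotient $\aC_c/\aC_{c-1}$ is generated by the images of the $P(n,c)$, with mapping spectra $B^{m-n}/B^{m-n+1}$.

The $k$ iterated degeneracies $\sigma_c\colon\Lambda_1\to\Lambda_k$, for $1\leq c\leq k$, take $\langle n,0\rangle$ to $\langle n,0\rangle$ and $\langle n,1\rangle$ to $\langle n,c\rangle$. The map
\[
B_k(\langle m,c\rangle,\langle n,0\rangle)\to B_k(\langle m,c\rangle,\langle n,c-1\rangle)
\]
is the identity of $B^{m-n+1}$. Hence $\sigma_c$ induces an equivalence from $\Perf(B_1)/\Perf(B_0)$ to $\aC_c/\aC_{c-1}$. By induction on $c$, the degeneracies induce an equivalence
\[
\bigoplus_{c=1}^k\Psi(B_1)/\Psi(B_0)\to\Psi(B_k)/\Psi(B_0).
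\]
In other words, $\Psi(B_\bullet)$ agrees with its $1$-skeleton. Its realization is therefore the cofiber of the restriction of $d_0\colon\Psi(B_1)\to\Psi(B_0)$ to the fiber of $d_1$.

It remains to identify this map. Indexing $\langle n,c\rangle$ by $2n+c$ identifies $B_1$-modules with filtered modules over $B^{\lceil\bullet/2\rceil}$. The associated graded of this ring is $\gr B$ with its weights doubled. Given $M\in\aG(B)$, place $M^m$ in weight $2m-1$ and apply the transfer. This defines an exact functor $e\colon\aG(B)\to\Perf(B_1)$ with
\[
(eM)\langle m,0\rangle=0,\qquad(eM)\langle m-1,1\rangle=M^m.
\]
It takes $\gr B(n)$ to $T(n-1,1)$, so by \eqref{eqT} it induces an equivalence from $\aG(B)$ to $\Perf(B_1)/\Perf(B_0)$. For $i\in\Lambda_1$ we have
\[
d(\langle m,0\rangle,i)=d(m,d_1i),\qquad d(\langle m-1,1\rangle,i)=d(m,d_0i).
\]
These are enriched adjunctions. They show that extension of scalars along $d_1$ is restriction to the objects $\langle m,0\rangle$, and that extension along $d_0$ is restriction to the objects $\langle m-1,1\rangle$. Hence $d_1e\simeq0$ and $d_0e\simeq t$. So $\Psi(e)$ identifies $\Psi(\aG(B))$ with the fiber of $d_1$, and $d_0$ becomes $t$. The augmentation corresponds to the equivalence of functors $Ut\simeq Ud_0e\simeq Ud_1e\simeq0$, and an equivalence with the zero functor is unique.
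\end{proof}

For the remaining parts we filter Construction~\ref{consB}. The function $\max\colon\bZ\times\bZ\to\bZ$ is lax symmetric monoidal and maps to both projections. We therefore get a simplicial category $H_\bullet$, enriched in filtered spectra, with objects $\Lambda_\bullet$ and
\[
H_k(i,j)^w=B^{\max(w,d(i,j))}.
\]
It comes with enriched functors $B\leftarrow H_\bullet\to B_\bullet$, where $B$ has one object and $B_\bullet$ has the constant filtration. We define $\widehat H_\bullet$ in the same way on $\bZ^{\bullet+1}$. The following lemma proves Theorem~\ref{thmfil}(2).

\begin{lem}\label{lemH}
The cyclotomic maps
\[
F^0THH(H_k)\to THH(B_k)\qquad\text{and}\qquad|F^wTHH(H_\bullet)|\to F^wTHH(B)
\]
are equivalences for all $k\geq0$ and $w\geq0$. The same holds for $\widehat H_\bullet$ and $\widehat B_\bullet$.
\end{lem}

\begin{proof}
The filtered spectrum $H_k(i,j)$ is constant below $d(i,j)$, with underlying spectrum $B_k(i,j)$. The sum of $d$ around any cycle of objects is non-negative. So $THH(H_k)$ is constant below $0$, with underlying spectrum $THH(B_k)$. This gives the first equivalence.

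For the second, fix a degree $q$ in the cyclic bar construction and take indices $r$ modulo $q+1$. The map in this degree is the value at $X_0=\cdots=X_q=B$ of a natural map of filtered spectra
\[
\Bigl|\bigoplus_{i^0,\dots,i^q\in\Lambda_\bullet}\ \bigotimes_{r=0}^qX_r^{\max(-,\,d(i^r,i^{r+1}))}\Bigr|\to\bigotimes_{r=0}^qX_r.
\]
Both sides preserve colimits in each variable, so we may assume that $X_r=\bS(n_r)$. Put $N=\sum n_r$. The filtered spectrum $\bS(n)^{\max(-,d)}$ is $\bS(n)$ if $d\leq n$ and is zero otherwise. The map is therefore the projection
\[
\Sigma^\infty_+|D|\otimes\bS(N)\to\bS(N),
\]
where $D\subset\Lambda_\bullet^{q+1}$ consists of the simplices all of whose vertices lie in
\[
Y=\{x\in\bR^{q+1}\mid x_r-x_{r+1}\leq n_r\text{ for all }r\}.
\]
If $N<0$, both sides vanish in weights $w\geq0$. If $N\geq0$, then $Y$ is convex and contains an integer point. The triangulation of $|\Lambda_\bullet^{q+1}|=\bR^{q+1}$ is cut out by the hyperplanes on which some $x_r$ or some $x_r-x_{r'}$ is an integer. So $Y$ is a subcomplex, and by convexity it equals $|D|$. Hence $|D|$ is contractible. For $\widehat H_\bullet$, the corresponding simplicial set is $(Y\cap\bZ^{q+1})^{\bullet+1}$, which is also contractible.
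\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmfil}(3)]
The calculation \eqref{eqT} has a filtered form. For $c\geq1$, the cofiber of
\[
H_k(\langle m,b\rangle,\langle n,c-1\rangle)\to H_k(\langle m,b\rangle,\langle n,c\rangle)
\]
is $\gr^{m-n}B\otimes\bS(m-n)$ if $b=c$ and is zero otherwise. As before, the category of $H_k$-modules is obtained from that of $H_0$-modules by $k$ successive extensions, now linear over filtered spectra. Each quotient has generators indexed on $\bZ$, with mapping objects $\gr^{m-n}B\otimes\bS(m-n)$. Every summand in the cyclic bar construction of such a quotient is a spectrum tensored with $\bS(0)$, and so has $F^1=0$. It follows that $F^1THH(H_0)\to F^1THH(H_k)$ is an equivalence for all $k$. By Lemma~\ref{lemH}, so is the cyclotomic map $F^1THH(H_0)\to F^1THH(B)$.

Twisting the generator $n$ by $\bS(n)$ replaces $H_0$ by a Morita equivalent category $H'$ with
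\[
H'(m,n)^w=B^{m-n+\max(w,0)}.
\]
These objects are constant below $0$. On such objects, $F^0\to\gr^0$ is a map of colimit-preserving symmetric monoidal functors. Thus $F^1THH(H')$ is the fiber of $THH(F^0H')\to THH(\gr^0H')$. This identification is cyclotomic, since it is induced by the enriched functor $H'\to\gr^0H'\otimes\bS(0)$. In weights $w\geq0$, the category $H'$ agrees with the category of the modules $B(n)$, enriched in filtered spectra. So $F^0H'\to\gr^0H'$ is the restriction of $\gr\colon\aF(B)\to\aG(B)$ to the generators.
\end{proof}

\section{Multiplicative structure}\label{secmult}

This section proves Theorem~\ref{thmmain}(4). The first step follows the method of Blumberg, Gepner, and Tabuada \cite{BGT14}.

\begin{prop}\label{propmult}
On small idempotent complete stable $\infty$-categories, $\TG$ is a lax symmetric monoidal functor to cyclotomic spectra. The transformations $K\to TC^\Gamma$ and $\TG\to THH$ are symmetric monoidal.
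\end{prop}

\begin{proof}
Consider the spectrum-valued functors on such categories that preserve filtered colimits and vanish at $0$. They are generated under colimits and desuspensions by the functors $h_\aD=\Sigma^\infty\iota\Fun^{\mathrm{ex}}(\aD,-)$ with $\aD$ compact. We have $h_\aD^{\st}=K(\Fun^{\mathrm{ex}}(\aD,-))$. This functor is corepresented by the additive motive of $\aD$ \cite[7.13]{BGT13}, so it is the initial additive invariant under $h_\aD$. Since $(-)^{\st}$ preserves colimits and additive invariants are closed under colimits, $(-)^{\st}$ is the localization onto additive invariants.

If $\Psi$ is additive, then so is $\Psi(\aD\otimes-)$. The localization is therefore compatible with Day convolution. Tensoring with the category of cyclotomic spectra gives the same statements for functors to cyclotomic spectra.

Taking connective covers is lax symmetric monoidal, so $\aC\mapsto THH(\aC^\Gamma)$ is a commutative algebra for Day convolution. It maps to $THH$ as an algebra, and its unit is the inclusion of objects. Localizing gives maps of commutative algebras $K\to\TG\to THH$, where $K$ has the trivial cyclotomic structure. The trace is adjoint to the first map.
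\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}(4)]
The filtered ring $B=WA$ is $E_\infty$. Since $d(i,j)+d(i',j')\geq d(i+i',j+j')$, addition of tuples makes $\widehat B_\bullet$ and $\widehat H_\bullet$ simplicial symmetric monoidal enriched categories. By Proposition~\ref{propmult}, we have maps of $E_\infty$ algebras in cyclotomic spectra
\begin{multline*}
F^0THH(B)\leftarrow|F^0THH(\widehat H_\bullet)|\to|THH(\widehat B_\bullet)|\\
\leftarrow|\TG(\widehat B_\bullet)|\to\TG(A).
\end{multline*}
The first two are equivalences by Lemma~\ref{lemH}. Suspending each object $i$ of $\widehat B_k$ by $\nu i_0$ gives a Morita equivalent spectral category with mapping spectra $\Sigma^{\nu(j_0-i_0)}\tau_{\geq\nu d(i,j)}A$. These are connective, so the third map is an equivalence by the Sphere Theorem. The inclusion $\Lambda_\bullet\subset\bZ^{\bullet+1}$ maps the zigzag \eqref{eqzig} to this one and is the identity at both ends. Hence the last map is an equivalence, and the composite is the equivalence of part (2). The statement about the trace now follows from Proposition~\ref{propmult}.
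\end{proof}

\section{The $K$-theory of $E(n)$}\label{secen}

We now apply the main theorem to the Johnson--Wilson spectra. Fix a prime $p$ and $n\geq1$. Let $\BP n$ be any ring with homotopy ring $\bZ_{(p)}[v_1,\dots,v_n]$, where $|v_i|=2p^i-2$. Let $\BP n\to\BP{n-1}$ be a ring map inducing the quotient by $v_n$, and let $E(n)=\BP n[v_n^{-1}]$. We take $\nu=2p-2$. Write $C_n$ for the cofiber of the transfer $K(\BP{n-1})\to K(\BP n)$.

\begin{thm}\label{thmen}
There is a cofiber sequence
\[
TC\bigl(F^1THH(WE(n))\bigr)\to K(E(n))\to K(\bZ_{(p)})\oplus\Sigma K(\bZ_{(p)}).
\]
The canonical map $\pi_qC_n\to K_q(E(n))$ is an isomorphism for $q\leq2p-2$. For $q=2p-1$ its cokernel is
\[
\pi_{2p-2}E(n)/\pi_{2p-2}\BP n,
\]
which is a free $\bZ_{(p)}$-module of infinite rank when $n\geq2$.
\end{thm}

The classes constructed in \cite{ABG} already obstruct an equivalence $C_n\simeq K(E(n))$ for $n\geq2$. The theorem locates the first obstruction and determines the cokernel integrally.

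Let $\Omega^*$ be the de Rham complex of $\bQ[v_1,\dots,v_{n-1},v_n^{\pm1}]$, and use a subscript $w$ for the part of internal degree $w$. Here both $v_i$ and $dv_i$ have internal degree $2p^i-2$.

\begin{thm}\label{thmrat}
Suppose that $E(n)$ is an $E_2$ ring, as it is for the forms of $\BP n$ constructed in \cite{HW}. Then
\[
K_q(E(n))\otimes\bQ\cong\bigl(K_q(\bZ_{(p)})\oplus K_{q-1}(\bZ_{(p)})\bigr)\otimes\bQ\ \oplus\ \bigoplus_{w>0}\Omega^{q-w-1}_w/d\Omega^{q-w-2}_w.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thmen}]
Write $R'$, $R$, and $A$ for $\BP{n-1}$, $\BP n$, and $E(n)$, and let $\delta=|v_n|/\nu$. Inspection of homotopy groups gives a cofiber sequence of filtered $WR$-modules
\begin{equation}\label{eqvn}
\Sigma^{\nu\delta}WR(\delta)\xrightarrow{\ v_n\ }WR\to WR',
\end{equation}
and shows that $v_n$ becomes an equivalence over $WA$. Restriction and extension of scalars therefore give functors
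\[
\aF(WR')\to\aF(WR)\to\aF(WA)
\]
with zero composite. They are linear over filtered spectra, so they commute with $t$, $\gr$, and $U$.

The three homotopy rings are regular and noetherian. Quillen's resolution, d\'evissage, and localization theorems \cite{Qui}, applied to graded modules, give a cofiber sequence
\begin{equation}\label{eqquillen}
K(\pi_0\aR_{R'})\to K(\pi_0\aR_R)\to K(\pi_0\aR_A).
\end{equation}
Since the $v_i$ have positive degree, each of the first two terms is $\bigoplus_\bZ K(\bZ_{(p)})$, with $s$ permuting the summands freely. By \eqref{eqvn}, the first map is $1-s^\delta$, which is null on homotopy orbits. Hence
\[
K(\pi_0\aR_A)_{h\bZ}\simeq K(\bZ_{(p)})\oplus\Sigma K(\bZ_{(p)}),
\]
and the first assertion follows from Theorem~\ref{thmmain}(3).

Let $\Phi$ be the cofiber of $C_n\to K(A)$. By \eqref{eqquillen} and Theorem~\ref{thmmain}(3) for the three rings, $\Phi$ is the total cofiber of
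\[
K^{\rel}(\aR_{R'})\to K^{\rel}(\aR_R)\to K^{\rel}(\aR_A).
\]
By Theorem~\ref{thmrel}(3), these three spectra have no homotopy in degrees $\leq\nu$, and
\[
\pi_{\nu+1}K^{\rel}(\aR_A)=HH_0(\pi_0\aR_A;\pi_\nu\aR_A).
\]
This group is the quotient of $\bigoplus_{m\in\bZ}\pi_\nu A$ that identifies $ab$ in summand $l$ with $ba$ in summand $m$, for $a\in\pi_{\nu(m-l)}A$ and $b\in\pi_{\nu(l-m+1)}A$. Taking $b=1$ identifies adjacent summands. The other relations then hold because $\pi_*A$ is commutative and even. So the group is $\pi_\nu A$, and likewise for $R$.

It follows that $\pi_q\Phi=0$ for $q\leq\nu$ and that $\pi_{\nu+1}\Phi=\pi_\nu A/\pi_\nu R$. The surjection $\pi_{\nu+1}K^{\rel}(\aR_A)\to\pi_{\nu+1}\Phi$ factors through $K_{\nu+1}(A)$. The long exact sequence for $\Phi$ now gives the stated isomorphisms and cokernel. The cokernel has a basis of the monomials of degree $\nu$ in which $v_n$ has negative exponent. For $n\geq2$ these include $v_1^{b\delta+1}v_n^{-b}$ for all $b\geq1$.
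\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmrat}]
The cofiber sequence in Theorem~\ref{thmen} is a sequence of $K(\bS_{(p)})$-modules, with first term $K^{\rel}(\aR_A)$. The map $K(\bS_{(p)})\to K(\bZ_{(p)})$ is a rational equivalence by Theorem~\ref{thmrel}(2). So the third term is rationally free on classes of degrees $0$ and $1$. The first term has no homotopy below degree $3$, so the boundary map is rationally null. By Theorems~\ref{thmrel}(2) and~\ref{thmfil}(3), it remains to compute the rational homotopy of $\Sigma(F^1THH(WA))_{hS^1}$.

The spectrum $F^mTHH(WA)$ is a colimit of tensor products $\bigotimes_r\tau_{\geq\nu n_r}A$ with $\sum n_r\geq m$, so it is $\nu m$-connective. The spectral sequences of $F^1THH(WA)$ and of its homotopy orbits therefore converge.

By the Hochschild--Kostant--Rosenberg theorem, the rational spectral sequence of $THH(WA)$ begins with
\[
\pi_*THH(\gr WA)\otimes\bQ=\Omega^*,
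\]
where $\Omega^j_w$ lies in total degree $w+j$ and the circle acts by $d$. Since $A$ is $E_2$, this spectral sequence is multiplicative. A differential lowers total degree by $1$ and raises $w$ by at least $2$, so it lowers $j$ by at least $3$. As $\Omega^*$ is generated by $\Omega^0$ and $\Omega^1$, all differentials vanish. They therefore also vanish for $F^1THH(WA)$.

For $w>0$, contraction with the Euler vector field shows that $(\Omega^*_w,d)$ is exact. The rational spectral sequence of $(F^1THH(WA))_{hS^1}$ thus begins with $\bigoplus_{w>0}\Omega^*_w/d\Omega^{*-1}_w$. The spectral sequence of $F^1THH(WA)$ surjects onto it, so it collapses as well. After suspending, $\Omega^j_w/d\Omega^{j-1}_w$ contributes in degree $w+j+1$.
\end{proof}

\end{document}
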